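\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\hF}{\widehat F}
\newcommand{\hK}{\widehat K}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The exponent 5/2 for real catalytic parameters]{From catalytic decompositions to fluctuation theory: the exponent $5/2$ for real catalytic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of positive non-linear polynomial equations with one catalytic variable have coefficients of order $\rho^{-n}n^{-5/2}$. In order one this is explained by a context-free specification. In any finite order it was proved by Contat and Curien, starting from the algebraicity of the solution.

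We show that this universality does not depend on any algebraic structure. It holds for equations of \emph{infinite order} whose catalytic parameter takes arbitrary \emph{real} values, under a moment condition and with no regularity assumption on the weights. We prove a local limit theorem for the catalytic parameter, and we find the exponent, $3/2$, $7/4$ or $5/2$, at every positive value of the catalytic variable. As an application we obtain the asymptotic probability that all subtree sums are non-negative in a random tree with independent real edge weights.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Catalytic equations with a real parameter}
A \emph{catalytic equation of order $p$} has the form
\begin{equation}\label{eq:poly}
F=t\,Q(F,\Delta F,\dots,\Delta^pF,u),
\end{equation}
where $F=F(t,u)$ and $\Delta F=(F-F(t,0))/u$. When $Q$ is a polynomial, $F$ is algebraic by the theorem of Bousquet-M\'elou and Jehanne \cite{BMJ}. When moreover $Q$ is non-linear with non-negative coefficients, the coefficients of $F(t,0)$ grow like $\rho^{-n}n^{-5/2}$, apart from degenerate cases.

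In order one this last statement is due to Drmota, Noy and Yu \cite{DNY}, see also \cite{S23}. It comes from a positive algebraic system, which Duchi and Schaeffer \cite{DS} explained by their rewiring bijection. Order two was treated by Drmota and Hainzl \cite{DH} under a non-degeneracy condition. The case of any finite order, conjectured by Chapuy, by Schaeffer, and by Drmota and Hainzl, was settled by Contat and Curien \cite{CC}. Chen \cite{Chen} studied a family of non-polynomial equations of order one.

All these proofs use the fact that the equation has finitely many univariate unknowns. This yields either an explicit parametrization or a Puiseux expansion whose exponent remains to be found. For linear equations, which count paths, such a structure is known to be inessential. The exponents given by the kernel method \cite{BF} are those of the fluctuation theory of random walks \cite{Spitzer,Feller}, where steps may be real and unbounded. Our aim is to prove the corresponding statement for trees.

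We write $u^x$ for the Dirac mass at $x\in\R$, so that the product of measures is convolution. For real $s\ge0$ we set
\[
\Delta^su^x=\one_{x\ge s}\,u^{x-s}.
\]
Given a non-negative measure $\nu$ on the tuples $(c;s_1,\dots,s_k)$ of non-negative reals, with $k\ge0$, we consider the equation
\begin{equation}\label{eq:main}
F=t\,Q(F),\qquad Q(F)=\int u^c\prod_{i=1}^k\Delta^{s_i}F\;d\nu .
\end{equation}
Its solution is a series $F=\sum_nF_nt^n$ whose coefficients are measures on $[0,\infty)$. The positive polynomial equations \eqref{eq:poly} correspond to measures $\nu$ with finitely many atoms, all with integer entries.

\subsection{Three exponents and a local limit theorem}
Put $\hF_n(\lambda)=\int e^{-\lambda x}F_n(dx)$, which amounts to setting $u=e^{-\lambda}$. Assume that $\nu$ has all exponential moments, that the equation is non-linear, and that the catalytic parameter can both grow and decrease. Theorem~\ref{thm:three} states that there is a critical point $(\rho,\lambda_*)$ such that $\hF_n(\lambda)$ is of order
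\[
\rho_\lambda^{-n}n^{-3/2}\quad(\lambda<\lambda_*),\qquad
\rho^{-n}n^{-7/4}\quad(\lambda=\lambda_*),\qquad
\rho^{-n}n^{-5/2}\quad(\lambda>\lambda_*).
\]
No arithmetic condition is needed. Theorem~\ref{thm:local} states that the measures $\rho^nn^{5/2}F_n$ converge in the non-lattice case, and that they converge along residue classes in the integer case. The measure $\nu$ may be singular, and Cram\'er's condition is not required.

We build on two earlier ideas. One is that a root of the kernel is a double root of a discriminant \cite{BMJ}, which should become a triple root at the critical point \cite{DH}. The other is the random walk that Contat and Curien found along the branches of the trees \cite{CC}. In our setting there is no Puiseux expansion, and we have no continuation of $F$ outside its disc of convergence. We show instead that the triple root gives a local bound on the Spitzer series of the walk. An injection of marked trees into non-negative paths turns this into the bound $n^{-5/2}$, and the limit is then identified as a positive solution of a Wiener--Hopf equation.

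The article is organized as follows. Section~\ref{sec:trees} defines the trees, states the two theorems and recalls some standard tools. Section~\ref{sec:crit} describes the critical point. Section~\ref{sec:coef} deduces the coefficient estimates. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:concl} lists what remains open.

\section{Non-negative $\nu$-trees}\label{sec:trees}
\subsection{Necklaces, trees and steps}
Adapting the terminology of \cite{DS}, we call $(c;s_1,\dots,s_k)$ a \emph{necklace} with $k$ \emph{slots}. A \emph{$\nu$-tree} is a rooted plane tree in which each vertex with $k$ children carries a necklace with $k$ slots. Trees are weighted by the product of one copy of $\nu$ per vertex. If the children of a vertex have excesses $y_1,\dots,y_k$, the \emph{excess} of that vertex is $c+\sum_i(y_i-s_i)$. The tree is \emph{non-negative} if $y_i\ge s_i$ at every slot. By the decomposition at the root, $F_n$ is the weight of non-negative trees with $n$ vertices, distributed according to the excess of the root.

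A \emph{step} is a necklace with one empty slot $i$, and with a non-negative tree of size $n_j$ and excess $y_j\ge s_j$ in every other slot. Its \emph{size}, \emph{threshold} and \emph{increment} are
\[
n=1+\sum_{j\ne i}n_j,\qquad s=s_i,\qquad z=c-s_i+\sum_{j\ne i}(y_j-s_j)\ \ge -s .
\]
Let $K(dn,ds,dz)$ be the weight of steps. In convolutions, $K$ stands for its marginal in $(n,z)$. We use the transforms
\[
\hF(t,\lambda)=\sum_n\hF_n(\lambda)t^n,\qquad \hK(t,\lambda)=\int t^ne^{-\lambda z}\,dK .
\]

A tree of excess $y$ fits in a step if $y\ge s$, and the resulting tree has excess $y+z$. Hence the operator $P_t=tQ'(F(t))$ is
\[
P_tm=\int t^n\,u^z\cdot(m\one_{[s,\infty)})\,dK .
\]
Following the path from a marked vertex to the root gives
\begin{equation}\label{eq:marked}
tF'(t)=\sum_{j\ge0}P_t^jF(t).
\end{equation}

We assume throughout that:
\begin{itemize}
\item[(H1)] $\int e^{M(k+c+s_1+\dots+s_k)}\,d\nu<\infty$ for every $M$;
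\item[(H2)] $\nu(k\ge2)>0$;
\item[(H3)] the measure $\sum_nF_n$ has unbounded support, and $K(z<0)>0$.
\end{itemize}
The last condition says that a vertex can have a smaller excess than one of its children.

Let $\cG$ be the closed subgroup of $\Z\times\R$ generated by the support of $K$. Increments of both signs occur (see Lemma~\ref{lem:mu}), so $\cG$ is cocompact. Let $d\Z$ be its projection on $\Z$. Every tree is obtained from a leaf by a sequence of steps, so $F_n=0$ unless $n\equiv1\bmod d$.

The equation is \emph{non-lattice} if $\cG=d\Z\times\R$. Equivalently, there are no reals $\alpha,\alpha'$ such that $z\in\alpha n+\alpha'\Z$ for almost all steps. The equation is \emph{integer} if $\nu$ is carried by necklaces with integer entries. In that case $q$ denotes the index of $\cG$ in $\Z^2$.

Our main results are the following two theorems. The letter $C$ denotes positive constants that may change from line to line.

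\begin{thm}\label{thm:three}
There are $\rho\in(0,\infty)$ and $\lambda_*\in\R$ such that, as $n\to\infty$ with $n\equiv1\bmod d$:
\begin{itemize}
\item[(i)] for $\lambda<\lambda_*$, $\hF_n(\lambda)\sim C_\lambda\,\rho_\lambda^{-n}n^{-3/2}$, with $C_\lambda>0$ and $0<\rho_\lambda<\rho$;
\item[(ii)] $\hF_n(\lambda_*)\sim C\rho^{-n}n^{-7/4}$;
\item[(iii)] for $\lambda>\lambda_*$, $\rho^nn^{5/2}\hF_n(\lambda)$ stays between two positive constants.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:local}
If the equation is non-lattice, there is an absolutely continuous measure $\varphi_0$ on $[0,\infty)$, with $\varphi_0([0,x])\sim Cx^{3/2}$ as $x\to\infty$, such that
\[
\rho^nn^{5/2}\int f(x)\,e^{-\lambda_*x}F_n(dx)\longrightarrow\int f\,d\varphi_0
\qquad(n\to\infty,\ n\equiv1\bmod d)
\]
for every continuous function $f$ with exponential decay.

If the equation is integer, the same holds along each residue class modulo $q$ contained in $1+d\Z$. The measure $\varphi_0$ is then carried by the integers and depends on the class.
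\end{thm}

\subsection{Random walks and power series}
We shall use three standard tools. Consider a random walk in $\Z\times\R$ with step law $K$, and call its two coordinates the size and the position. Assume that the position is centered and not identically zero.

Let $A$ be the law of the walk at the first time its position is negative. Let $B$ be its law at the first time $j\ge1$ at which its position is non-negative. Both are probability measures. For $y\ge0$, let $U^y$ be the occupation measure of the walk started at $(0,y)$ and killed when its position becomes negative. The following identities are the Wiener--Hopf factorization, the Spitzer--Baxter formula and the decomposition at the minimum. See \cite[Ch.~XII and XVIII]{Feller}, and \cite{GS} for half-spaces.

\begin{pro}\label{pro:WH}
Put $S=\sum_{j\ge1}K^{*j}/j$ and $U^-=\sum_{j\ge0}A^{*j}$. Then
\[
1-K=(1-A)*(1-B),\qquad U^0=\sum_{j\ge0}B^{*j}=\exp(S\one_{z\ge0}),\qquad
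U^y=\big((u^yU^-)\one_{z\ge0}\big)*U^0 .
\]
\end{pro}

The second tool is a theorem of Deny \cite{Deny}.

\begin{pro}\label{pro:Deny}
Let $A$ be a probability measure on a second countable locally compact abelian group, whose support generates a dense subgroup. Every continuous function $h\ge0$ with $A*h=h$ is a mixture of continuous homomorphisms $e$ into $((0,\infty),\times)$ that satisfy $A*e=e$.
\end{pro}

The third is the one-big-jump principle of Chover, Ney and Wainger \cite{CNW}, which we need in Banach spaces. For a series $g=\sum_{n\in\Z}g_nt^n$ on the unit circle, put $\|g\|_W=\sum_n\|g_n\|$.

\begin{lem}\label{lem:jump}
Suppose that $\|g_n\|=O(|n|^{-p})$ with $p>1$. Let $\Theta=\sum_k\Theta_k$ be a power series between Banach spaces, with $\Theta_k$ $k$-linear, such that $\sum_k\|\Theta_k\|R^k<\infty$ for some $R>\|g\|_W$. Then $[t^n]\Theta(g)=O(|n|^{-p})$, and
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\,n^p\Big\|[t^n]\Theta(g)-\sum_{|j|\le J}\big([t^j]\Theta'(g)\big)g_{n-j}\Big\|=0 .
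\]
\end{lem}
\begin{proof}
Among $k$ indices with sum $n$, one has modulus at least $|n|/k$. So $\Theta_k$ contributes at most $Ck^{p+1}\|\Theta_k\|\,\|g\|_W^{k-1}|n|^{-p}$. This is summable in $k$, which proves the first claim and reduces the second to a fixed $k$.

The terms in which two indices exceed $J/k$ in modulus contribute $O(n^{-p}\sum_{|j|>J/k}\|g_j\|)$ to either expression. For large $n$ the other terms have exactly one large index, and they are the same in both expressions.
\end{proof}

\section{The critical point}\label{sec:crit}
\subsection{The domain of convergence}
Let $\cM_\sigma$ be the Banach algebra of complex measures on $[0,\infty)$ with norm $\|m\|_\sigma=\int e^{-\sigma x}d|m|$. The operator $\Delta^s$ has norm at most $e^{\sigma s}$. By (H1), $Q$ is therefore an entire power series on every $\cM_\sigma$, and $F(t)\in\cM_\sigma$ for small $t$. For the same reason, the function
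\[
\Phi(m,\lambda,v)=\int e^{-\lambda c}\prod_{i=1}^ke^{\lambda s_i}\Big(v-\int_{[0,s_i)}e^{-\lambda x}m(dx)\Big)d\nu
\]
is entire on $\cM_\sigma\times\mathbb C^2$ and bounded on bounded sets. Put $\Psi(t,\lambda,v)=t\,\Phi(F(t),\lambda,v)$. Wherever $\hF$ converges absolutely we have
\begin{equation}\label{eq:scalar}
\hF=\Psi(t,\lambda,\hF),\qquad \hK=\Psi_v(t,\lambda,\hF).
\end{equation}
For $t>0$ and real $\lambda$, (H2) and (H3) also give $\Psi_{vv}(t,\lambda,\hF)>0$.

\begin{pro}\label{pro:crit}
The set of $t>0$ such that $\hF(t,\lambda)<\infty$ for some real $\lambda$ is an interval $(0,\rho]$ with $\rho<\infty$. The abscissa of convergence $\lambda_*$ of $\hF(\rho,\cdot)$ is finite. Moreover $\hF(\rho,\lambda_*)<\infty$ and $\hK(\rho,\lambda_*)=1$.
\end{pro}

The proof uses one lemma for the non-linearity and one for the negative steps.

\begin{lem}\label{lem:mu}
There are $a>0$ and a non-zero finite measure $\mu$, carried by a set $\{n_0\}\times[1,C]$, such that $H=\Delta^aF$ satisfies
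\[
H\ge\mu*H*H\qquad\text{and}\qquad K\ge\mu*H .
\]
\end{lem}
\begin{proof}
Choose $k\ge2$ and $s_0$ such that the necklaces with $k$ slots and all entries at most $s_0$ have positive weight. Put $a=2s_0+1$. Fill the slots $3,\dots,k$ with trees of a fixed size and with excesses $y_j\in[s_0,C]$, as (H3) allows. Let $\mu$ be the weight of these objects, distributed according to their size and to
\[
z=a+c-s_1-s_2+\sum_{j\ge3}(y_j-s_j)\ge1 .
\]
A tree of excess $a+y$ in slot $2$ produces a step with increment $y+z$. A further tree of excess $a+y'$ in slot $1$ produces a tree of excess $a+y+y'+z$.
\end{proof}

When $\hK(t,\lambda)\le1$, the measure $t^ne^{-\lambda z}K$ defines a \emph{killed chain} on $[0,\infty)$. From $y$ the chain draws a step, and moves to $y+z$ if $y\ge s$. It dies if $y<s$, and it also dies with the missing probability $1-\hK(t,\lambda)$. Its transition operator is $P_t$ conjugated by $e^{-\lambda x}$.

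\begin{lem}\label{lem:green}
Let $(t,\lambda)$ range over a compact subset of $(0,\infty)\times\R$, subject to $\hK(t,\lambda)\le1$. From any starting point, the expected number of visits of the killed chain to $[0,x]$ is at most $Ce^{Cx}$. Consequently, for some $\sigma>0$,
\[
\Big\|\sum_jP_t^jm\Big\|_\sigma\le C\|m\|_\lambda .
\]
The constants are uniform in $(t,\lambda)$.
\end{lem}
\begin{proof}
By (H3) there are uniform $\delta,p>0$ such that a step has $z\le-\delta$ with probability at least $p$. Put $j=\lfloor x/\delta\rfloor+1$. From any point of $[0,x]$ the chain dies within $j$ steps with probability at least $p^j$. So it visits $[0,x]$ at most $jp^{-j}$ times on average. Integrating $e^{-(\sigma-\lambda)x}$ against this bound gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:crit}]
Let $t$ belong to the set, and let $b(t)$ be the abscissa of convergence of $\hF(t,\cdot)$. For $\lambda>b(t)$, Lemma~\ref{lem:mu} gives
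\begin{equation}\label{eq:Hbound}
\widehat H(t,\lambda)\le1/\widehat\mu(t,\lambda).
\end{equation}
As $\lambda\to-\infty$ the right side tends to $0$, while the left side increases. Hence $b(t)$ is finite, and $\hF(t,b(t))<\infty$ by monotone convergence.

By Landau's theorem, $\hF(t,\cdot)$ is singular at $b(t)$. The implicit function theorem applied to \eqref{eq:scalar} then forces $\hK(t,b(t))=1$.

Fix a small $t_0>0$. Since $K$ charges increments of both signs, $\hK(t,\lambda)\to\infty$ when $t+|\lambda|\to\infty$ with $t\ge t_0$. So the points $(t,b(t))$ with $t\ge t_0$ stay in a compact set, and the supremum $\rho$ is finite.

It remains to see that $\rho$ belongs to the set. Every tree has a leaf, so $F(t)\le\sum_jP_t^j(tF_1)$. Lemma~\ref{lem:green}, with $\lambda=b(t)$, bounds $\|F(t)\|_\sigma$ uniformly for $t<\rho$. Hence $\|F(\rho)\|_\sigma<\infty$.
\end{proof}

Replacing $\nu$ by $\rho e^{-\lambda_*(c-\sum s_i)}\nu$ multiplies $F_n$ by $\rho^ne^{-\lambda_*x}$ and preserves the hypotheses. \emph{Until the end of Section~\ref{sec:coef} we therefore assume that $\rho=1$ and $\lambda_*=0$.} Then $K$ is a probability measure and $v_*=\hF(1,0)$ is finite.

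By \eqref{eq:marked} and Lemma~\ref{lem:green} we can fix $\sigma>0$ with $\sum_nn\|F_n\|_\sigma<\infty$. Thus $t\mapsto F(t)\in\cM_\sigma$ is of class $C^1$ on the closed unit disc.

\subsection{The discriminant and its double root}\label{sec:cusp}
For $(t,m,\lambda)$ near $(1,F(1),0)$, let $v_0$ be the solution of $t\Phi_v=1$ near $v_*$. Define
\[
\cD(t,m,\lambda)=v_0-t\,\Phi(m,\lambda,v_0),\qquad D(t,\lambda)=\cD(t,F(t),\lambda).
\]
The function $\cD$ is analytic. Since $\Phi_{vv}>0$ at the base point, there is a local coordinate $w$ in place of $v$, vanishing at $v_0$, in which $t\Phi-v=w^2-\cD$. For $(t,\lambda)$ near $(1,0)$ with $|t|\le1$ and $\Re\lambda\ge0$, Equations~\eqref{eq:scalar} become
\begin{equation}\label{eq:morse}
w^2=D,\qquad \hF=v_0+wE_1,\qquad \hK-1=wE_2 ,
\end{equation}
where the functions $E_i(t,\lambda,w)$ do not vanish.

The functions $v_0,D,E_1,E_2$ are obtained from $\Psi$ by the implicit function theorem. They are analytic in $(\lambda,w)$ and of class $C^1$ in $t$. For $|t|<1$, Cauchy's estimates show that their second $t$-derivatives, and those of their derivatives in $\lambda$ and $w$, are $O(N(t))$, where
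\[
N(t)=1+\sup\{|\Psi_{tt}(t,\lambda,v)|:\ |\lambda|\le1,\ |v|\le v_*+1\}.
\]
We also set
\[
\theta=\sqrt{1-t},\qquad g(t)=\frac{F(1)-F(t)}{1-t}=\sum_{n\ge0}t^n\sum_{m>n}F_m .
\]

\begin{pro}\label{pro:cusp}
\begin{itemize}
\item[(i)] We have $D(1,\lambda)\sim\gamma\lambda^3$ with $\gamma>0$, and $\hK(1,\lambda)-1\sim C\lambda^{3/2}$ as $\lambda\downarrow0$. Moreover $\int z\,dK=0$, and $\int(1+|z|)e^{Ms}dK<\infty$ for every $M$.
\item[(ii)] We have $D_t(1,0)=0$ and $\beta:=D_{t\lambda}(1,0)>0$.
\item[(iii)] There is a function $\Omega$, analytic near $(0,F'(1))$ and equal there to $\kappa=\sqrt{\beta/(3\gamma)}$, such that $\ell(t)=\theta\,\Omega(\theta,g(t))$ satisfies
\[
D(t,\ell(t))=D_\lambda(t,\ell(t))=D_t(t,\ell(t))=0
\]
for $t$ near $1$ in the closed unit disc.
\end{itemize}
\end{pro}
\begin{proof}
(i) The function $\hF(1,\cdot)$ is singular at $0$. By \eqref{eq:morse}, $D(1,\cdot)$ therefore vanishes to a finite odd order $p$, and $\hK(1,\lambda)-1\sim\pm C\lambda^{p/2}$.

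Suppose that $p=1$. By convexity the sign is negative, so $\hK(1,\lambda)<1$ for some $\lambda>0$. Then $P_1$ has norm less than $1$ on $\cM_\lambda$, and the implicit function theorem continues $F(t)$ analytically at $t=1$. By Pringsheim's theorem $\hF(\cdot,\lambda)$ converges beyond $1$, which contradicts $\rho=1$.

So $p\ge3$, and $\hK(1,\cdot)$ has right derivative $0$ at the origin. Its second derivative $\int z^2e^{-\lambda z}dK$ is bounded below by a positive constant on $(0,1)$. Hence $\hK(1,\lambda)-1\ge C\lambda^2$, which forces $p=3$ and the positive sign. We have $\gamma>0$ because $w$ is real. Finally $\hF(1,\lambda)=v_*+O(\lambda)$, so $F(1)$ has a first moment. The moment bound on $K$ then follows from (H1).

(ii) For real $t<1$ we have $\hK(t,0)<1$, whereas $\hK(1,\lambda)>1$ for small $\lambda>0$. So $\hK(t,\cdot)=1$ has a root $\ell>0$ that tends to $0$ as $t\uparrow1$. The function $w(t,\cdot)$ is analytic and vanishes at $\ell$, so $D=D_\lambda=0$ there. Expanding in $t$ gives
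\begin{align}
(3\gamma+o(1))\,\ell^2&=(1-t)(\beta+o(1)),\label{eq:ell}\\
(\gamma+o(1))\,\ell^3&=(1-t)(D_t(1,0)+o(1)).\notag
\end{align}
Therefore $\beta\ge0$ and $D_t(1,0)=0$.

Suppose that $\beta=0$. At $t=1$ we then have $w_t=D_t/(2w)=O(\lambda^{1/2})$, so $\hF_t(1,\lambda)$ stays bounded as $\lambda\downarrow0$. By \eqref{eq:marked}, the lifetime $T$ of the killed chain has finite mean for $F(1)$-almost every starting point $y$.

Let $X_T$ be $y$ plus the sum of all the increments drawn, including that of the fatal step. Wald's identity gives $\mathbb E X_T=y$. On the other hand, the fatal step starts from a point below its threshold $s$. By Lemma~\ref{lem:green} and (i),
\[
\mathbb E X_T\le\int Ce^{Cs}(s+|z|)\,dK<\infty .
\]
This bound does not depend on $y$, which contradicts (H3).

(iii) By (i), the function
\[
(\theta,g,\xi)\mapsto\theta^{-2}\,\cD_\lambda\big(1-\theta^2,\ F(1)-\theta^2g,\ \theta\xi\big)
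\]
is analytic. At $(0,F'(1),\xi)$ it equals $3\gamma\xi^2-\beta$. Let $\xi=\Omega(\theta,g)$ be its zero near $\kappa$. Then $D_\lambda(t,\ell(t))=0$ by construction.

By \eqref{eq:ell}, for real $t$ the number $\ell(t)$ is the root found in (ii). So $D(t,\ell(t))=0$ for real $t$, and for complex $t$ by analytic continuation. Differentiating gives $D_t(t,\ell(t))=0$. These identities extend to the unit circle by continuity.
\end{proof}

The double root controls the derivatives of $w$ for imaginary $\lambda$.

\begin{lem}\label{lem:est}
Let $|t|<1$ and $\lambda=i\tau$ with $\tau$ real and $(t,\tau)$ near $(1,0)$. Put $\omega=|\theta|+|\tau|$. Then
\begin{equation}\label{eq:west}
|w|\asymp\omega^{3/2},\qquad w_t=O(\omega^{-1/2}),\qquad
w_{tt}=O\big((|\theta|^{-1}+N\omega)\,\omega^{-3/2}\big).
\end{equation}
Moreover $N(t)=O((1-|t|)^{-1/2})$ in the unit disc, and $\sum_{m\ge n}\|F_m\|_\sigma=O(n^{-3/2})$.
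\end{lem}
\begin{proof}
We have $\ell\sim\kappa\theta$ and $D_{\lambda\lambda}(t,\ell)=6\gamma\ell+O(|\theta|^2)$. Taylor's formula at $\ell$ gives
\begin{equation}\label{eq:factor}
D(t,\lambda)=\gamma\,(\lambda-\ell)^2\big(\lambda+2\ell+o(\omega)\big).
\end{equation}
Since $|\arg\theta|\le\pi/4$, both $|\lambda-\ell|$ and $|\lambda+2\ell|$ are of order $\omega$. This proves the first estimate. The identity $D_t(t,\ell)=0$ gives $D_t(t,\lambda)=O(\omega)$, and the second estimate follows from $2ww_t=D_t$.

Differentiating the identities of Proposition~\ref{pro:cusp}(iii), we find at $(t,\ell)$ that
\[
\ell'=-D_{t\lambda}/D_{\lambda\lambda}=O(|\theta|^{-1}),\qquad D_{tt}=-D_{t\lambda}\,\ell'=O(|\theta|^{-1}).
\]
Hence $D_{tt}(t,\lambda)=O(|\theta|^{-1}+N\omega)$. The third estimate follows from $2ww_{tt}=D_{tt}-2w_t^2$.

For real $r$ near $1$ we now have $\|F'(r)\|_0=\hF_t(r,0)=O((1-r)^{-1/4})$. Differentiating \eqref{eq:main} twice gives
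\[
F''(r)=\sum_jP_r^j\big(2Q'(F)F'+rQ''(F)(F',F')\big).
\]
By Lemma~\ref{lem:green}, $\|F''(r)\|_\sigma=O((1-r)^{-1/2})$. This bounds $N$, because $\|F''(t)\|_\sigma\le\|F''(|t|)\|_\sigma$. Taking $r=1-1/n$ also gives $\sum_{m\le n}m^2\|F_m\|_\sigma=O(n^{1/2})$. The tail bound follows by summing over dyadic blocks.
\end{proof}

\section{Marked trees and coefficient asymptotics}\label{sec:coef}
\subsection{From marked trees to non-negative paths}
By Proposition~\ref{pro:cusp}(i) the walk with step law $K$ is centered, so Proposition~\ref{pro:WH} applies to it. For a measure on $\Z\times\R$, a subscript $n$ denotes its fibre at size $n$.

\begin{pro}\label{pro:upper}
For every $\lambda>0$ we have $\hF_n(\lambda)=O(n^{-5/2})$.
\end{pro}

We first bound the Spitzer measure $S$. Since $S$ is positive, only frequencies close to $0$ are needed, as in Esseen's concentration inequality. This is why the arithmetic of $\nu$ plays no role.

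\begin{lem}\label{lem:spitzer}
We have $\sup_xS_n([x,x+1])=O(n^{-3/2})$.
\end{lem}
\begin{proof}
The transform of $S$ is $\widehat S=-\log(1-\hK)=-\log(-wE_2)$. By \eqref{eq:west},
\[
\widehat S_{tt}(t,i\tau)=O\big(|\theta|^{-1}\omega^{-3}+N\omega^{-2}\big).
\]
Fix a small $\varepsilon>0$. Choose a function $f\ge0$ with $f\ge1$ on $[-1,1]$, whose Fourier transform is bounded and supported in $[-\varepsilon,\varepsilon]$. A multiple of a Fej\'er kernel will do. With $r=1-1/n$, positivity gives
\begin{align*}
n(n-1)r^{n-2}S_n([x,x+1])
&\le\sum_mm(m-1)r^{m-2}f(n-m)\int f(z-x)\,S_m(dz)\\
&\le C\int_{-\varepsilon}^{\varepsilon}\int_{-\varepsilon}^{\varepsilon}|\widehat S_{tt}(re^{i\alpha},i\tau)|\,d\tau\,d\alpha\\
&\le C\int_{-\varepsilon}^{\varepsilon}\big(|\theta|^{-3}+n^{1/2}|\theta|^{-1}\big)\,d\alpha .
\end{align*}
Here $|\theta|^2\asymp n^{-1}+|\alpha|$, so the last integral is $O(n^{1/2})$.
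\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
Put $\Gamma_n(y)=\|U^y_n\|_\lambda$. By Lemma~\ref{lem:spitzer}, $\|S_n\one_{z\ge0}\|_\lambda=O(n^{-3/2})$. The Spitzer--Baxter formula and Lemma~\ref{lem:jump} then give $\Gamma_n(0)=O(n^{-3/2})$. Translating paths upwards shows that
\begin{equation}\label{eq:mono}
\Gamma_n(y)\le e^{\lambda z}\,\Gamma_n(y+z)\qquad(z\ge0).
\end{equation}
The excesses along a branch form a non-negative path, so \eqref{eq:marked} gives
\begin{equation}\label{eq:spine}
n\hF_n(\lambda)\le\sum_m\int\Gamma_{n-m}(y)\,F_m(dy).
\end{equation}
Let $a,\mu,H$ be as in Lemma~\ref{lem:mu}. The increments of $K$ are unbounded above, so $K$ has a non-zero restriction $\mu'$ to some set $\{n_1\}\times[a,C]$.

For $y<a$, we prefix the path with a step from $\mu'$. By \eqref{eq:mono} this gives $\Gamma_n(y)\le C\,\Gamma_{n+n_1}(0)$. By Lemma~\ref{lem:est}, $F_m([0,a))=O(m^{-3/2})$. So this part of \eqref{eq:spine} is bounded by the convolution of two sequences that are $O(n^{-3/2})$, and it is $O(n^{-3/2})$.

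For $y\ge a$, we move the marked subtree inside a step, using $K\ge\mu*H$. Consider the paths from $0$ whose first step is in $\mu'$ and whose second step is in $\mu*H$. By \eqref{eq:mono},
\[
\sum_m\int\Gamma_{n-m}(a+y')\,H_m(dy')
\le C\sum_m\iiint\Gamma_{n-m}(z'+z+y')\,\mu'(dz')\,\mu(dz)\,H_m(dy')
\le C\,\Gamma_{n+n_0+n_1}(0).
\]
This is again $O(n^{-3/2})$.
\end{proof}

\subsection{Limit profiles}
Take any sequence of integers $n\equiv1\bmod d$ tending to infinity. By Proposition~\ref{pro:upper} it has a subsequence along which
\[
n^{5/2}F_{n+m}\longrightarrow\varphi_m\qquad\text{for every }m\in\Z,
\]
against continuous functions with exponential decay. Moreover $\sup_m\|\varphi_m\|_\lambda<\infty$ for every $\lambda>0$. We call the measure $\varphi$ on $\Z\times[0,\infty)$ with fibres $\varphi_m$ a \emph{limit profile}.

We define three operators $P^\circ\le P\le P^+$ on such measures. Each of them moves a mass at $(m,y)$ to $(m+n,y+z)$ according to $K$. The operator $P^\circ$ keeps this mass if $y>s$, the operator $P$ keeps it if $y\ge s$, and $P^+$ keeps it if $y+z\ge0$.

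Put $V(x)=U^0(\Z\times[0,x])$. The measure $A\le U^0*K$ has exponential moments in $z$. The factorization and Proposition~\ref{pro:cusp}(i) thus give $1-\widehat B(1,\lambda)\sim C\lambda^{1/2}$. By Karamata's theorem,
\begin{equation}\label{eq:V}
V(x)\sim Cx^{1/2}\qquad(x\to\infty).
\end{equation}

\begin{pro}\label{pro:profile}
Every limit profile satisfies $P^\circ\varphi\le\varphi\le P\varphi$. On $\Z\times[0,\infty)$ it can be written as
\begin{equation}\label{eq:riesz}
\varphi=V\eta-\pi ,
\end{equation}
where $\eta\ge0$ is a $\cG$-invariant Radon measure on $\Z\times\R$, and where $\pi\ge0$ satisfies
\[
\sup_m\pi_m([0,x])\le C(1+x)^{1/2}\qquad\text{and}\qquad (P^+)^j\pi\downarrow0 .
\]
\end{pro}
\begin{proof}
\emph{Linearization.} Apply Lemma~\ref{lem:jump} to \eqref{eq:main}, with $p=5/2$. It gives
\[
F_n=\sum_{j\le J}([t^j]P_t)\,F_{n-j}+\text{error},
\]
where for large $n$ the error has norm at most $\varepsilon_Jn^{-5/2}$, and $\varepsilon_J\to0$. Let $f\ge0$ be continuous with compact support. As a function of $y$, $f(y+z)\one_{y\ge s}$ is upper semicontinuous and $f(y+z)\one_{y>s}$ is lower semicontinuous. Their integrals against $K$ are $O(e^{-y})$. Letting $n\to\infty$ and then $J\to\infty$ gives the two inequalities.

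\emph{Removing the thresholds.} Put $\zeta=P^+\varphi-\varphi$, so that $0\le\zeta\le(P^+-P^\circ)\varphi$. Define
\[
\pi=\sum_{j\ge0}(P^+)^j\zeta,\qquad\bar\varphi=\varphi+\pi .
\]
The mass of $\zeta$ comes from steps taken at points $y\le s$, and $\varphi_m([0,s])\le Ce^s$ for all $m$. Translate the subsequent path upwards by $s-y$, so that it starts at $s+z$. This gives
\[
\pi_m([0,x])\le C\int e^s\,U^{s+z}(\Z\times[0,x+s])\,dK .
\]
By the last formula of Proposition~\ref{pro:WH} and the linear growth of renewal functions, $U^y(\Z\times[0,x])\le C(1+y)V(x)$. Together with \eqref{eq:V} and Proposition~\ref{pro:cusp}(i), this proves the bound on $\pi$. Since the series defining $\pi$ converges, $(P^+)^j\pi\downarrow0$. By construction $P^+\bar\varphi=\bar\varphi$.

\emph{Factorization.} We claim that $\psi=\bar\varphi-B*\bar\varphi$ is non-negative. Expand $\bar\varphi=P^+\bar\varphi$ repeatedly, reading the increments backwards from an endpoint $x\ge0$. Stop as soon as their sum is non-negative. Until then the earlier positions lie above $x$, so no mass is killed. The stopped sum has law $B$, which proves the claim.

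Write $K*\bar\varphi=\bar\varphi+\bar\zeta$, where $\bar\zeta\ge0$ is carried by $\{x<0\}$. The factorization gives $(1-A)*\psi=-\bar\zeta$. All these convolutions converge, because $e^{-x}$ is integrable for $K$, $A$ and $B$, and has bounded integrals against the fibres of $\bar\varphi$. It follows that
\[
\eta=\psi+U^-*\bar\zeta
\]
is a non-negative Radon measure with $A*\eta=\eta$, equal to $\psi$ on $\{x\ge0\}$. Since $\widehat B(1,1)<1$, we also have $\bar\varphi=U^0*\psi$.

\emph{Invariance.} By the factorization, a character that is trivial on the support of $A$ is trivial on the support of $K$. So the support of $A$ generates a dense subgroup of $\cG$.

Let $f\ge0$ be continuous with compact support on $\Z\times\R$, and put $h=\eta*f$. By Proposition~\ref{pro:Deny}, on each coset of $\cG$ the function $h$ is a mixture of functions $e^{\alpha m+\alpha'x}$ with $\int e^{-\alpha n-\alpha'z}dA=1$.

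Since $\psi\le\bar\varphi$, the function $h$ is bounded on $\Z\times I$ for every compact interval $I$ far enough to the right. If $I$ is long enough, the coset has points in $\Z\times I$ with $m\to+\infty$ and with $m\to-\infty$. So only $\alpha=0$ occurs in the mixture. Then $\alpha'=0$, because $A$ is a probability measure on $\{z<0\}$. Hence $h$ is $\cG$-invariant for every $f$, and so is $\eta$.

Finally $U^0$ is carried by $\cG$, so $\bar\varphi=U^0*(\eta\one_{x\ge0})=V\eta$.
\end{proof}

\subsection{The normalization and the local limit theorem}
The linearized equation cannot determine the scale of $\eta$. For this we return to the double root. Define
\[
\Lambda(m)=\int m([0,s))\,dK ,
\]
the mass of $m$ that is killed in one step. Since $v-t\Phi$ is stationary at $v_0$, the definition of $\Phi$ gives
\[
\cD_m(1,F(1),0)=-\Phi_m(F(1),0,v_*)=\Lambda .
\]
Fix a smooth function $\chi$ that is supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For small $\varepsilon>0$ and $|\alpha|\le\pi$, write $\chi_\varepsilon(e^{i\alpha})=\chi(\alpha/\varepsilon)=\sum_j\chi_{\varepsilon,j}e^{ij\alpha}$.

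\begin{pro}\label{pro:norm}
We have
\[
\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \Big|n^{5/2}\sum_j\chi_{\varepsilon,j}\,\Lambda(F_{n-j})-\frac{\kappa\beta}{2\sqrt\pi}\Big|=0 .
\]
\end{pro}
\begin{proof}
The identity $D_t(t,\ell)=0$ reads
\[
\cD_t(t,F,\ell)+\cD_m(t,F,\ell)\,F'=0 .
\]
Substitute $t=1-\theta^2$, $F=F(1)-\theta^2g$ and $\ell=\theta\,\Omega(\theta,g)$. The left side becomes an analytic function of
\[
G=\big(\theta,\ g-F'(1),\ F'-F'(1)\big)\in\mathbb C\times\cM_\sigma\times\cM_\sigma .
\]
Separating its linear part, we obtain for $t$ near $1$ on the unit circle
\begin{equation}\label{eq:lin}
\kappa\beta\,\theta+\Lambda\big(F'(t)-F'(1)\big)=R(G(t)),
\end{equation}
where $R$ is a convergent power series with no terms of degree less than $2$.

By Proposition~\ref{pro:upper} the coefficients of $G$ are $O(n^{-3/2})$, and $G(1)=0$. The norms $\|\chi_\varepsilon\|_W$ are bounded, and $\|\chi_\varepsilon\cdot(t^j-1)\|_W\to0$ for every $j$. So $G_\varepsilon=\chi_{2\varepsilon}G$ satisfies $\|G_\varepsilon\|_W\to0$ as $\varepsilon\to0$. Since $\chi$ is smooth, the coefficients of $G_\varepsilon$ are $O(|n|^{-3/2})$, and
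\[
\limsup_{n\to\infty}n^{3/2}\|[t^n]G_\varepsilon\|\le C
\]
with $C$ independent of $\varepsilon$. Lemma~\ref{lem:jump} now gives
\[
\limsup_{n\to\infty}n^{3/2}\,\big|[t^n]\,\chi_\varepsilon R(G_\varepsilon)\big|\le C\|R'(G_\varepsilon)\|_W\le C\|G_\varepsilon\|_W .
\]
On the support of $\chi_\varepsilon$ we have $G_\varepsilon=G$. It remains to multiply \eqref{eq:lin} by $\chi_\varepsilon$ and to extract the coefficient of $t^{n-1}$, using $[t^n]\theta\sim-n^{-3/2}/(2\sqrt\pi)$.
\end{proof}

In particular, no limit profile is zero.

\begin{proof}[Proof of Theorem~\ref{thm:three}(iii)]
The upper bound is Proposition~\ref{pro:upper}. Each fibre $\eta_m$ is periodic in $x$, because $\cG$ is cocompact. So \eqref{eq:V} and \eqref{eq:riesz} give the following alternative:
\begin{equation}\label{eq:alt}
\text{either}\quad\eta_m=0\ \text{ and }\ \varphi_m=0,\qquad\text{or}\quad\varphi_m([0,x])\sim Cx^{3/2}.
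\end{equation}
For $m\notin d\Z$ we have $\varphi_m=0$, and hence $\eta_m=0$.

If the lower bound failed, some limit profile would have $\varphi_0=0$, and hence $\eta_0=0$. By invariance $\eta_m=0$ for all $m\in d\Z$. Then $\varphi=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We show that the limit profile is unique. We first check, in both cases, that $\varphi=P\varphi$ and that $\eta$ is a multiple of a fixed measure $\eta^*$.

In the non-lattice case, $\eta$ is a multiple of the Haar measure $\eta^*$ of $d\Z\times\R$. The fibres of $\varphi\le V\eta$ are absolutely continuous. So $P^\circ\varphi=P\varphi$, and both are equal to $\varphi$.

In the integer case all measures are carried by $\Z^2$, and the linearization gives $\varphi=P\varphi$ directly. Since $K\ge\mu*H$, the restriction of $F$ to $\{x\ge a\}$ is carried by a single coset of $\cG$. Once $n$ is fixed modulo $q$, the restriction of $\varphi$ to $\{x\ge a\}$ is carried by a coset that does not depend on the subsequence. On any other coset we have $V\eta=\pi$ for $x\ge a$, and the bound on $\pi$ forces $\eta=0$ there. So $\eta$ is a multiple of the counting measure $\eta^*$ of a fixed coset.

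In both cases write $\eta=c\,\eta^*$. Since $P^j\pi\to0$, Equation~\eqref{eq:riesz} gives
\[
\varphi=c\,\varphi^*,\qquad\varphi^*=\lim_{j\to\infty}P^j(V\eta^*).
\]
The measure $\varphi^*$ does not depend on the subsequence, and it is periodic in $m$.

The function $y\mapsto K(s>y)$ is monotone and decays exponentially. Hence $n^{5/2}\Lambda(F_{n+m})\to\Lambda(\varphi_m)$ in both cases. For small $\varepsilon$, summing a periodic sequence against $(\chi_{\varepsilon,j})_j$ gives its mean. By Proposition~\ref{pro:norm}, $c$ times the mean of $\Lambda(\varphi^*_m)$ equals $\kappa\beta/(2\sqrt\pi)$. This determines $c$, and proves the convergence. The growth of $\varphi_0$ follows from \eqref{eq:alt} and Theorem~\ref{thm:three}(iii).
\end{proof}

\subsection{The two other regimes}
\begin{proof}[Proof of Theorem~\ref{thm:three}(i)]
Fix $\lambda<0$, and let $\rho_\lambda\le1$ be the radius of convergence of $\hF(\cdot,\lambda)$. By \eqref{eq:Hbound} we have $\hF(\rho_\lambda,\lambda)<\infty$. Since $\hF(1,\lambda)=\infty$, it follows that $\rho_\lambda<1$. So $\Psi$ is analytic in $t$ on a neighbourhood of the disc $|t|\le\rho_\lambda$.

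Pringsheim's theorem and \eqref{eq:scalar} give $\hK(\rho_\lambda,\lambda)=1$. The normal form \eqref{eq:morse} applies at this point, now with $D$ analytic in $t$. Since $\hF$ is singular there, $D$ vanishes to an odd order. This order is $1$, because $1-\hK(t,\lambda)\ge1-t/\rho_\lambda$ for $0<t<\rho_\lambda$. Thus $\hF(\cdot,\lambda)$ has a square-root singularity.

Elsewhere on the circle $|t|=\rho_\lambda$ we have $\hK\ne1$, unless $(t/\rho_\lambda)^d=1$. So there are no other singularities than the $d$ rotations of $\rho_\lambda$. Singularity analysis \cite[Ch.~VI]{FS} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(ii)]
Put $f(t)=\hF(t,0)$. By \eqref{eq:morse} and \eqref{eq:factor},
\[
f(1)-f(t)\sim C_0(1-t)^{3/4}
\]
as $t\to1$ in the unit disc, with $C_0>0$. We apply Cauchy's formula to $f''$ on the circle $t=(1-1/n)e^{i\alpha}$.

By Proposition~\ref{pro:upper} and Lemma~\ref{lem:jump}, the coefficients of $\Psi(\cdot,\lambda,v)$ are $O(n^{-5/2})$, uniformly for bounded $(\lambda,v)$. Parseval's identity in $t$ and Cauchy's formula in $(\lambda,v)$ give $\int N(t)^2d\alpha=O(\log n)$.

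Near $t=1$, the estimates \eqref{eq:west} give
\[
f''(t)=O\big(|1-t|^{-5/4}+N(t)\,|1-t|^{-1/4}\big).
\]
Away from the $d$-th roots of unity, $|1-\hK(t,0)|$ is bounded below, and \eqref{eq:scalar} gives $f''=O(N)$. By the Cauchy--Schwarz inequality, the points at distance more than $M/n$ from these roots contribute $O(n^{1/4}M^{-1/4}+\sqrt{\log n})$ to the integral.

On the arc $|1-t|\le M/n$, Cauchy's estimates allow us to differentiate the expansion of $f$. So $f''\sim\frac3{16}C_0(1-t)^{-5/4}$ there, uniformly. The $d$ arcs contribute equally when $n\equiv1\bmod d$. Letting $n\to\infty$ and then $M\to\infty$, we obtain
\[
n^2\hF_n(0)\sim\frac{3\,d\,C_0}{16\,\Gamma(5/4)}\;n^{1/4}.\qedhere
\]
\end{proof}

\section{Examples and special cases}\label{sec:ex}
\subsection{Random trees with non-negative subtree sums}
Let $\xi$ be a non-constant offspring variable with mean $1$, and let $T_n$ be the associated Bienaym\'e--Galton--Watson tree conditioned to have $n$ vertices. Put independent copies of a real random variable $X$ on its edges. Let $\mathcal E_n$ be the event that, for every edge, the total weight of that edge and of all the edges descending from it is non-negative.

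\begin{cor}
Assume that $\xi$ and $|X|$ have all exponential moments, and that $X$ takes both signs and is not carried by an arithmetic progression. Assume also that $\mathbb P(\xi=1)>0$ or that $X$ is unbounded below. Then, along the possible sizes $n$:
\begin{itemize}
\item for all large enough $x$, $\ \mathbb P(\mathcal E_n,\ \text{total weight}\le x)\sim C(x)\,\rho^{-n}n^{-1}$ with $C(x)>0$;
\item $\mathbb P(\mathcal E_n)\sim C\,r^nn^{-e}$ for some $r>0$, where $e$ is $0$, $1/4$ or $1$ according as $\lambda_*$ is positive, zero or negative.
\end{itemize}
\end{cor}
\begin{proof}
Let $\nu$ be the law of $(X_1^++\dots+X_\xi^+;\ X_1^-,\dots,X_\xi^-)$. The excess of a vertex is then the total weight of its subtree, and $\mathcal E_n$ is the non-negativity condition.

Hypotheses (H1) and (H2) are clear. Trees with positive edge weights have unbounded excess. A negative step is given by a vertex with one child, or by a very negative edge whose siblings lead to leaves. So (H3) holds. Varying the weight of the edge at the empty slot shows that the equation is non-lattice, and $d$ is the span of $\xi$.

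It remains to divide the estimates of Theorems~\ref{thm:three} and~\ref{thm:local} by the probability that the unconditioned tree has size $n$, which is asymptotic to $Cn^{-3/2}$.
\end{proof}

For instance, take uniform Cayley trees or uniform binary trees, with Gaussian weights of mean $m$ and variance $1$. Changing $m$ is an exponential tilt of $X$, so it amounts to changing $\lambda$. There is therefore a critical mean $m_c$, with $e=0$ for $m>m_c$, $e=1/4$ for $m=m_c$, and $e=1$ for $m<m_c$.

\subsection{Parking with real capacities}
One can read $c$ as a mass of cars arriving at a vertex, and $s_i$ as the capacity of an edge. Non-negative trees are then the fully parked trees of \cite{CC}, and the excess is the outgoing flux. Theorem~\ref{thm:local} enumerates them when arrivals and capacities are continuous, unbounded, and correlated within each vertex.

Theorem~\ref{thm:three} also covers lattice equations that are not integer. An example is
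\[
F=t\,\big(1+uF+\Delta^{\sqrt2}F\big)^2 ,
\]
which counts trees with edge weights $1$ and $-\sqrt2$.

\subsection{Polynomial equations and order one}
For the polynomial equations \eqref{eq:poly}, Theorem~\ref{thm:local} gives another proof of the exponent found in \cite{CC}, without using \cite{BMJ}.

In order one, the objects of our proof are those of \cite{DS}. All increments are at least $-1$, so the ladder measure has the form $A(t)u^{-1}$. By the factorization, $A(t)$ is the power series root of the kernel. This is the series $C_\blacklozenge$ of \cite{DS}, which counts one of the families of companion trees. Near the critical point, and after our normalization, it equals $e^{-\ell(t)}$. The square-root behaviour of $\ell$ in Proposition~\ref{pro:cusp} thus extends that of the companion trees to the general case.

\section{Conclusions}\label{sec:concl}
Under (H1), the exponent $5/2$ follows from positivity, from branching, and from the presence of an additive parameter that moves both ways and must stay non-negative. The parameter need not be an integer, and the order of the equation need not be finite.

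Some cases are not covered. For lattice equations that are not integer we have only two-sided bounds when $\lambda>\lambda_*$, and we expect a periodic or quasi-periodic prefactor. Hypothesis (H1) is stronger than the proof should need, although some moment condition is necessary, since heavy tails already change the exponent in order one \cite{Chen}. We have not treated systems of equations. Finally, our proof compares marked trees with paths by an injection. It would be interesting to replace it by a bijection extending rewiring to real weights.

\end{document}
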